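\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,array}
\usepackage[table]{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introfair}{Corollary~\ref{cor:fair}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tree}{\textnormal{\textsc{tree}}}
\newcommand{\Sub}{\textnormal{\textsc{sub}}}
\newcommand{\AS}{\widetilde{S}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\refl}[2]{(\!(#1,#2)\!)}
\newcommand{\hand}[2]{\cellcolor{black!12}#1\to#2}

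\title{Subwords, trees, and a relay race}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian, Hoang, Kelley, Miller, Stack, Stephen, and Williams found a bijection between labeled trees and the maximal distinguished subwords of a word in the affine symmetric group. We give a short, self-contained proof of their theorem. A subword is read as the schedule of a relay race, and its product is the identity exactly when every runner runs one lap. The tree records who starts whom.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Fix $n\geq 2$ and put $[n]=\{1,\dots,n\}$. This note concerns two sets:
\begin{itemize}
\item $\Tree_n$, the trees with vertex set $[n]$; and
\item $\Sub_n$, the ways to delete $2n-2$ letters from the word $\blambda_n=[s_0,s_1,\dots,s_{n-1}]^{n-1}$ so that the remaining letters multiply to the identity of the affine symmetric group $\AS_n$.
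\end{itemize}
The main theorem of Banaian, Hoang, Kelley, Miller, Stack, Stephen, and Williams \cite[Theorem~6.1]{BHK} puts these sets in bijection. Their proof \cite[Sections~3--6]{BHK} passes through plane trees and two classes of reflection factorizations of a translation. It relies on bounds for how far a partial product can move an integer, and it recovers the subword from a four-case labeling of the tree. We prove the theorem, for the same map, without any of these tools.

\subsection{Subwords}
Place $n$ runners at equal intervals on a circular track, and let a baton go around the track $n$ times. The runner carrying the baton meets a waiting runner once for each letter of $\blambda_n$. Given a subword, let the baton change hands at the deleted letters (Figure~\ref{fig:main}). All the algebra we need is contained in the following statement.

\begin{introfair}
A subword of $\blambda_n$ has product $e$ if and only if every runner in its race runs exactly one lap.
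\end{introfair}

\subsection{Subwords and trees}
For $\uu\in\Sub_n$, form a graph $T^\uu$ by joining each runner, other than the initial carrier, to the runner from whom they first receive the baton.

\begin{intromain}
The map $\uu\mapsto T^\uu$ is a bijection from $\Sub_n$ to $\Tree_n$.
\end{intromain}

The inverse is just as easy to state: hand off the baton on reaching the starting place of one of your children, or on returning to your own.

\subsection{Cyclic trees and enumeration}
The race also shows that this is the bijection of \cite{BHK}, explains the cyclic embedding used there, and proves that the subwords in $\Sub_n$ are distinguished. Finally, it gives an elementary count $|\Sub_n|=n^{n-2}$ that does not use trees. This number was first obtained by Galashin, Lam, and Williams from a point count on a braid variety (see \cite[Section~7]{BHK}); we do not reprove that point count.

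\begin{remark}
Several ingredients have precedents. The runners trace out the strands of a standard wiring diagram (see \cite{Mar} for periodic diagrams of this kind). The rectangular array in Figure~\ref{fig:main} comes from \cite{BHK}. That paper also pairs the deleted letters by a pigeonhole argument, and notes that the labels around each vertex have a constant sum, which is a form of our one-lap condition. The new step here is to prove that condition first, for arbitrary subwords, and to deduce everything else from it.

The closest model we know is the stone and coin diagram of Adams, Defant, and Striker \cite{ADS} (see also \cite{DMT}), which is used to find the orbit sizes of Defant's toric promotion \cite{Def} on a given graph. Our baton plays the role of their stone, and they point out that their methods resemble those of \cite{BHK}; see Remark~\ref{rem:toric}. Lemma~\ref{lem:two} parallels the analysis of factorizations into star transpositions by Pak \cite{Pak} and by Irving and Rattan \cite[Lemma~2.1]{IR}. No result from these papers is used in our proofs.
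\end{remark}

After fixing notation in Section~\ref{sec:affine}, we take up these topics in order and close with two questions. The proof of the main theorem is complete at the end of Section~\ref{sec:bijection}.

\begin{figure}[htbp]
\[
\begin{tikzpicture}[baseline=(c.base),every node/.style={draw,circle,thick,inner sep=2pt}]
\node[fill=black!12] (e) at (0,1) {$5$};
\node (b) at (-.8,0) {$2$};
\node (c) at (.8,0) {$3$};
\node (d) at (0,-1) {$4$};
\node (a) at (1.6,-1) {$1$};
\draw[thick] (e)--(b) (e)--(c) (c)--(d) (c)--(a);
\end{tikzpicture}
\qquad\qquad
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
s_0 & \hand{5}{2} & s_2 & s_3\\\hline
s_4 & \hand{2}{5} & \hand{5}{3} & \hand{3}{4}\\\hline
s_3 & s_4 & s_0 & \hand{4}{3}\\\hline
\hand{3}{1} & s_3 & s_4 & s_0\\\hline
\hand{1}{3} & s_2 & \hand{3}{5} & s_4\\\hline
\end{array}
\]
\caption{\emph{Left:} a tree in $\Tree_5$. \emph{Right:} its subword in $\Sub_5$. Deleted letters are shaded, and $i\to j$ means that runner $i$ hands the baton to runner $j$.}
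\label{fig:main}
\end{figure}

\section{The affine symmetric group}
\label{sec:affine}

For integers $i\not\equiv j \pmod n$, let $\refl{i}{j}$ be the permutation of $\mathbb{Z}$ that exchanges $i+mn$ with $j+mn$ for every $m\in\mathbb{Z}$ and fixes all other integers. The group $\AS_n$ is generated, under composition, by the elements $s_i=\refl{i}{i+1}$, which depend only on $i$ modulo $n$. We write $e$ for the identity. Every $w\in\AS_n$ satisfies $w(x+n)=w(x)+n$. Passing from $w$ to $ws_i$ exchanges the values at $i$ and $i+1$, and likewise at their translates by multiples of $n$.

\section{Subwords}
\label{sec:subwords}

Write the $n(n-1)$ letters of $\blambda_n$, in reading order, in an array with $n$ rows and $n-1$ columns. The cell $(r,k)$ in row $r$ and column $k$ contains
\[s_{(r-1)(n-1)+k-1}=s_{k-r}.\]
A \emph{subword} $\uu$ declares each cell to be a \emph{take} or a \emph{skip}. Its \emph{product} $u$ is the product of the takes in reading order. Thus $\Sub_n$ consists of the subwords with $2n-2$ skips and $u=e$.

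\subsection{The race}

\begin{definition}
A circular track of length $n$ has equally spaced \emph{marks} $1,\dots,n$. Runner $j$ begins at mark $j$, and runner $n$ holds a baton. Only the \emph{carrier} of the baton moves, always in the direction $n,1,2,\dots$. A \emph{round} is a trip of the baton from mark $n$ back to mark $n$.

The \emph{race} of a subword $\uu$ lasts $n$ rounds. On arriving at a mark $k<n$ in round $r$, the carrier finds one runner waiting there. If $(r,k)$ is a take, the carrier runs past. If $(r,k)$ is a skip, there is a \emph{handoff}: the carrier stops and waits at mark $k$, and the other runner goes on with the baton.

The race is \emph{fair} if each runner covers a total distance of exactly $n$, that is, one \emph{lap}.
\end{definition}

\begin{example}
In Figure~\ref{fig:main}, runner $3$ goes from mark $3$ to mark $4$, later from $4$ to $1$, and later still from $1$ to $3$. This makes one lap. The other four runners also run one lap each.
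\end{example}

\subsection{The race computes the product}
To keep track of distances, unroll the track onto the real line. Now a runner $j$ begins at every integer $j$ and copies the movements of the runner in $[n]$ congruent to $j$ modulo $n$. In each round, a copy of the baton travels from $0$ to $n$.

\begin{lemma}
\label{lem:race}
At each moment of the unrolled race, let $w$ be the product of the takes read so far.
\begin{enumerate}
\item After $r$ rounds, the runner at $x\in\mathbb{Z}$ is $w(x-r)$.
\item Just before the cell $(r,k)$ is read, the runner arriving at $k$ is $w(k-r)$ and the runner waiting at $k$ is $w(k-r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds for $r=0$. Suppose it holds after $r-1$ rounds, so that the runners at $0,1,\dots,n-1$ are, from left to right,
\begin{equation}
\label{eq:window}
w(1-r),\ w(2-r),\ \dots,\ w(n-r).
\end{equation}
We claim that \eqref{eq:window} lists these $n$ runners from left to right throughout round $r$. As the baton approaches $k$, one of them waits at each of $1,\dots,n-1$. The carrier is therefore $k$th from the left, and the runner waiting at $k$ is $(k+1)$st. At a take, these two change order, and multiplying $w$ by $s_{k-r}$ exchanges the $k$th and $(k+1)$st entries of \eqref{eq:window}. At a skip, nobody is overtaken and $w$ is unchanged. This proves the claim, and with it (2).

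When the round ends, the same runners stand at $1,\dots,n$. This gives (1) for $x\in[n]$, and hence for all $x$ by periodicity.
\end{proof}

\begin{corollary}
\label{cor:fair}
A subword of $\blambda_n$ has product $e$ if and only if every runner in its race runs exactly one lap.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:race}(1) with $r=n$, the runner who begins at $u(x)$ finishes at $x+n$.
\end{proof}

\section{Subwords and trees}
\label{sec:bijection}

We return to the circular track. By Corollary~\ref{cor:fair}, the elements of $\Sub_n$ correspond to the fair races with $2n-2$ handoffs. Given $\uu\in\Sub_n$ and $k<n$, let $p(k)$ be the runner from whom runner $k$ first receives the baton. Let $T^\uu$ be the graph on $[n]$ with edges $\{k,p(k)\}$.

\begin{theorem}
\label{thm:main}
The map $\uu\mapsto T^\uu$ is a bijection from $\Sub_n$ to $\Tree_n$.
\end{theorem}

We show in Section~\ref{sec:forward} that the map produces trees and is injective, and in Section~\ref{sec:backward} that it is surjective.

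\subsection{From subwords to trees}
\label{sec:forward}
Order the runners by when they first hold the baton. Runner $n$ comes first, and $p(k)$ precedes $k$. Hence $T^\uu$ is a tree, and $p(k)$ is the parent of $k$ when this tree is rooted at $n$.

\begin{lemma}
\label{lem:two}
In a fair race, there is a handoff at each mark $k<n$ when runner $k$ sets off, and another when runner $k$ returns. If $\uu\in\Sub_n$, its race has no other handoffs.
\end{lemma}

\begin{proof}
Runner $k$ can leave mark $k$ only by receiving the baton there. On completing the lap, runner $k$ must hand off, because the baton has to continue to mark $n$. This already accounts for $2n-2$ handoffs.
\end{proof}

So for $\uu\in\Sub_n$, the two handoffs at mark $k$ are made by $p(k)$ and by $k$. A runner who runs one lap arrives at each mark exactly once. The race therefore obeys the following rule:
\begin{equation}
\label{eq:rule}
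\text{a carrier $j$ arriving at a mark $k<n$ hands off if and only if $j=p(k)$ or $j=k$.}
\end{equation}
The tree $T^\uu$ determines $p$, and \eqref{eq:rule} then determines $\uu$ one cell at a time. Thus $\uu\mapsto T^\uu$ is injective.

\subsection{From trees to subwords}
\label{sec:backward}
Root $T\in\Tree_n$ at $n$. Working upward from the leaves, define the \emph{tour} of a vertex $j$ as follows.
\begin{quote}
Runner $j$ leaves mark $j$ with the baton and runs one lap. On arriving at the mark of a child $k$, runner $j$ hands off to $k$, waits there during the tour of $k$, takes the baton back, and runs on.
\end{quote}
By induction, the tour of $j$ can be carried out whenever the proper descendants of $j$ are waiting at their own marks, and in it $j$ and these descendants run one lap each while nobody else moves. Indeed, distinct children have disjoint subtrees, so the runners in each subtree are still in place when its tour begins.

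Now carry out the tour of $n$ from the initial position. All $n$ runners run one lap, so the baton makes $n$ rounds. There are two handoffs at each mark $k<n$, there are none at mark $n$, and the baton advances between consecutive handoffs. The tour is therefore the race of a subword $\uu$ with $2n-2$ skips. It is fair, so $\uu\in\Sub_n$. Each $k<n$ first receives the baton from its parent, so $T^\uu=T$. This proves Theorem~\ref{thm:main}. \qed

\begin{example}
For the tree in Figure~\ref{fig:main}, the successive carriers are $5,2,5,3,4,3,1,3,5$. Runner $3$ reaches the child $4$ before the child $1$.
\end{example}

\section{Cyclic trees}
\label{sec:cyclic}

We now compare our description with that of \cite{BHK}. Suppose that a subword skips the letter $s_i$, and let $w$ be the product of the earlier takes. The \emph{skip reflection} is $ws_iw^{-1}=\refl{w(i)}{w(i+1)}$. A subword is \emph{distinguished} \cite{Deo} if $ws_i$ is longer than $w$ at every skip. By \cite[Section~8.3]{BB}, this is equivalent to having $w(i)<w(i+1)$ at every skip.

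\begin{proposition}
\label{prop:reflections}
Let $\uu\in\Sub_n$ and $k\in[n-1]$. Let $k'$ be the integer with $k-n<k'<k$ and $k'\equiv p(k)\pmod n$. The pair $(w(i),w(i+1))$ equals $(k',k)$ at the upper skip of column $k$, and $(k-n,k')$ at the lower skip.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:race}(2), the pair consists of the arriving and waiting runners at the point $k$ of the unrolled track. Nobody runs more than a lap, so the copy of $p(k)$ found there is $k'$. The copy of runner $k$ found there has not yet moved at the first handoff, and has run a full lap at the second.
\end{proof}

\begin{corollary}
Among the distinguished subwords of $\blambda_n$ with product $e$, those with the fewest skips are exactly the elements of $\Sub_n$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:fair} and Lemma~\ref{lem:two}, a subword with product $e$ has at least $2n-2$ skips. The set $\Sub_n$ is nonempty by Theorem~\ref{thm:main}, and its elements are distinguished because $k-n<k'<k$.
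\end{proof}

Proposition~\ref{prop:reflections} also shows that the edges of $T^\uu$ are the skip reflections read modulo $n$. This is how the tree is defined in \cite[Section~6.1]{BHK}, so the two bijections coincide. Moreover, runner $j$ meets the children of $j$ in the cyclic order $j+1,j+2,\dots$ and then meets the parent at mark $j$. This ordering of the neighbors of $j$ is the \emph{cyclic embedding} of \cite{BHK}.

\begin{remark}
\label{rem:toric}
For $\uu\in\Sub_n$, whenever one of $k$ and $p(k)$ carries the baton, the other waits at mark $k$. By \eqref{eq:rule}, every meeting of these two runners is a handoff. So $\uu$ skips $s_i$ exactly when $w(i)$ and $w(i+1)$, read modulo $n$, are adjacent in $T^\uu$. This is the toggle rule of toric promotion. Section~\ref{sec:backward} is thus a counterpart in $\AS_n$ of Defant's theorem that the $(n-1)$st power of toric promotion on an $n$-vertex tree is the identity \cite[Section~3]{Def}.
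\end{remark}

\section{Enumeration}
\label{sec:enumeration}

A \emph{parking function} of length $n-1$ is a sequence $(a_1,\dots,a_{n-1})$ of positive integers in which, for each $r\in[n-1]$, at least $r$ terms are at most $r$. There are $n^{n-2}$ of them \cite{KW}. Pollak's proof of this by cyclic shifts, recorded in \cite{FR}, makes no use of trees.

\begin{theorem}
\label{thm:parking}
For $\uu\in\Sub_n$, let $a_k$ be the row of the upper skip in column $k$. Then $\uu\mapsto(a_1,\dots,a_{n-1})$ is a bijection from $\Sub_n$ to the parking functions of length $n-1$.
\end{theorem}

\begin{proof}
Let $\uu\in\Sub_n$, so that runner $k<n$ sets off in round $a_k$. The last carrier finishes at mark $n$ and so is runner $n$. After $r<n$ rounds, runner $n$ has therefore run less than a lap. The others have together run more than $r-1$ laps, so at least $r$ of them have set off. Thus $(a_k)$ is a parking function. It determines $\uu$, because by Lemma~\ref{lem:two}
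\begin{equation}
\label{eq:parkingrule}
\text{a carrier $j$ arriving at $k<n$ in round $r$ hands off if and only if $r=a_k$ or $j=k$.}
\end{equation}

Conversely, take any parking function and run $n$ rounds according to \eqref{eq:parkingrule}. Runner $k<n$ sets off in round $a_k$. The only later handoff at mark $k$ occurs if runner $k$ completes a lap, and runner $k$ then never moves again.

Suppose that runner $n$ completes a first lap at the end of round $r$. If some runners are partway through a lap at that moment, let $k$ be the one who set off first. The runner who started $k$ is still waiting at mark $k$, and so is also partway through a lap. But that runner set off earlier, a contradiction. Hence exactly $r-1$ runners other than $n$ have set off, and the parking condition forces $r=n$.

It follows that nobody runs more than one lap. Since the baton makes $n$ rounds, the race is fair. It has two handoffs at each mark $k<n$, the first in round $a_k$, as required.
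\end{proof}

\begin{corollary}[Cayley's formula]
$|\Tree_n|=|\Sub_n|=n^{n-2}$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:parking}.
\end{proof}

Counting trees by means of parking functions is classical \cite{FR}. The point of Theorem~\ref{thm:parking} is that the parking function can be read directly from the subword.

\section{Future work}

\subsection{Distinguished subwords}
In Lemma~\ref{lem:race}(2), the two runners have covered distances $k-w(k-r)$ and $k-w(k-r+1)$. So the distinguished subwords of $\blambda_n$ with product $e$, with any number of skips, are the fair races in which the baton is always handed to someone who has run less far than the carrier. Can the point count of Galashin, Lam, and Williams be derived from this description?

\subsection{Other weights}
Extensions to other translations, including a Fuss--Catalan family, are proposed in \cite[Section~8.2]{BHK}. Is there a similar race for these?

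\end{document}
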